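\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pd}{\partial}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}
\title[Instability of vortex solitons of every charge]
{Instability of vortex solitons of every charge for 2D focusing NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider vortex solitons $e^{i(\omega t+m\theta)}\phi_{\omega,m}(r)$ with a
positive profile for
$$iu_t+\Delta u+|u|^{p-1}u=0,\qquad x\in\R^2 .$$
Mizumachi showed that they are unstable if $p>3$, or if $m$ is sufficiently
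large depending on $p$. We prove that they are linearly and orbitally unstable
for every $p>1$ and every $m\ge1$. For $1<p\le3$ the unstable mode is a
combination of the angular harmonics $e^{3im\theta}$ and $e^{-im\theta}$.
In particular, there is no range of spectral stability near $p=1$.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{eq:NLS}
iu_t+\Delta u+|u|^{p-1}u=0,\qquad (x,t)\in\R^2\times\R,
\end{equation}
where $p>1$. Let $(r,\theta)$ be polar coordinates, $\omega>0$ and
$m\in\N=\{1,2,\dots\}$. A vortex soliton of charge $m$ is an $H^1$-solution of
the form $e^{i(\omega t+m\theta)}\phi(r)$. Its profile satisfies
\begin{equation}\label{eq:B}
\phi''+\frac1r\phi'-\Bigl(\omega+\frac{m^2}{r^2}\Bigr)\phi+|\phi|^{p-1}\phi=0,
\qquad \phi(0)=\phi(\infty)=0 .
\end{equation}
Problem \eqref{eq:B} has a positive solution (Iaia and Warchall \cite{IW}), and
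only one (Mizumachi \cite{Mi1}). We denote it by $\phi_{\omega,m}$. Negative
charges reduce to positive ones by a reflection.

Write $u=e^{i\omega t}(e^{im\theta}\phi_{\omega,m}+h)$. To first order, the pair
$(h,\bar h)$ evolves under the operator
$$
\mathfrak L=i\begin{pmatrix}
\Delta-\omega+\frac{p+1}2\phi_{\omega,m}^{p-1}&
\frac{p-1}2e^{2im\theta}\phi_{\omega,m}^{p-1}\\[3pt]
-\frac{p-1}2e^{-2im\theta}\phi_{\omega,m}^{p-1}&
-\Delta+\omega-\frac{p+1}2\phi_{\omega,m}^{p-1}
\end{pmatrix}
$$
on $L^2(\R^2;\mathbb C^2)$. The soliton is called \emph{linearly unstable} if
$\mathfrak L$ has an eigenvalue with positive real part. For each $j\in\Z$, the
pairs $(e^{i(j+m)\theta}y_+(r),e^{i(j-m)\theta}y_-(r))$ form an invariant
subspace $\mathcal X_j$.

The ground state, which corresponds to $m=0$, is stable for $1<p<3$ \cite{CL}.
For $m\ge1$, Mizumachi proved linear instability in two situations. The first
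is $p>3$ \cite{Mi1}; see Grillakis \cite{Gr} for real radial solutions. The
second is $m\ge m_*(p)$, where $m_*(p)$ is not explicit \cite{Mi2}. In the
latter case the profile is close to a one-dimensional soliton, and an
eigenvalue in $\mathcal X_j$ with $1\ll j\ll m$ is found by perturbation.

To our knowledge, the remaining cases have been studied only numerically or by
formal approximations. They include the cubic vortex of charge one, whose
breakup is well documented (see \cite{PWa,CHCK}). Chang, Gustafson, Nakanishi
and Tsai \cite{CGNT} computed the spectrum of $\mathfrak L$ for low charges and
found the vortices spectrally stable when $p$ is close to $1$. They warned that
this might be caused by the artificial boundary condition, and left the
question for analysis.

Our main result covers the whole range of parameters.

\begin{theorem}\label{thm1}
Let $p>1$, $\omega>0$ and $m\in\N$. Then
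$e^{i(\omega t+m\theta)}\phi_{\omega,m}$ is linearly unstable. If $1<p\le3$,
the restriction of $\mathfrak L$ to $\mathcal X_{2m}$ has exactly one eigenvalue
with positive real part, and this eigenvalue is algebraically simple.
\end{theorem}

Georgiev and Ohta \cite[Theorem 2]{GO} proved that every linearly unstable
standing wave of \eqref{eq:NLS} in $H^1(\R^2)$, real-valued or not, is orbitally
unstable. Hence Theorem \ref{thm1} has the following consequence.

\begin{corollary}\label{cor2}
Let $p>1$, $\omega>0$, $m\in\N$ and $\varphi=e^{im\theta}\phi_{\omega,m}$. There
is an $\varepsilon_0>0$ such that every $H^1$-neighborhood of $\varphi$ contains
an initial datum whose solution either fails to be global or satisfies
$$
\sup_{t\ge0}\ \inf_{\vartheta\in\R,\,y\in\R^2}
\|u(t)-e^{i\vartheta}\varphi(\cdot+y)\|_{H^1}\ge\varepsilon_0 .
$$
\end{corollary}

\begin{remark}
The form of the nonlinearity matters. For the cubic-quintic equation, Pego and
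Warchall \cite{PWa} found spectrally stable vortices numerically.
Theorem \ref{thm1} makes no claim about sign-changing profiles, and it does not
estimate the growth rate.
\end{remark}

\begin{remark}
We choose $j=2m$ because $(m-j)^2=m^2$. The linearized energy on
$\mathcal X_{2m}$ is then the energy on $\mathcal X_0$ plus a nonnegative term,
so it has at most one negative direction. By Pontryagin's theorem, this
direction accounts either for an unstable eigenvalue or for a purely imaginary
eigenvalue of nonpositive energy, possibly embedded in the continuous spectrum.
This way of counting eigenvalues is known (see Chugunova and Pelinovsky
\cite{CP}). Our task is to exclude the second alternative. We do so with
explicit test functions, which reduce the question to inequalities between a
few moments of $\phi_{\omega,m}^2$. No approximation of the profile is needed.
\end{remark}

The paper is organized as follows. Section \ref{sec:2} gives a criterion for
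instability in $\mathcal X_{2m}$. Section \ref{sec:3} contains estimates of the
moments of the profile. In Section \ref{sec:4} we verify the criterion and
prove Theorem \ref{thm1}.

We end this section with some notation. Put $\sigma=(p-1)/2$ and define $\phi$
by $\phi_{\omega,m}(r)=\omega^{1/(2\sigma)}\phi(\sqrt{\sigma\omega}\,r)$. With
$V=\phi^{2\sigma}$ and $\Delta_r=\pd_r^2+r^{-1}\pd_r$, we have
\begin{equation}\label{eq:phi}
-\Delta_r\phi+\frac{m^2}{r^2}\phi=\frac{V-1}{\sigma}\,\phi .
\end{equation}
As usual, $\phi=O(r^m)$ and $r\phi'/\phi\to m$ as $r\to0$, while $\phi$, $\phi'$
and $\phi''$ decay exponentially at infinity. We use the normalized inner product
$$
(f,g)=\int_0^\infty f\bar g\,r\,dr\Big/\int_0^\infty\phi^2r\,dr ,
$$
so that $\|\phi\|=1$, and the space $\cV=\{f : \|f\|+\|f'\|+\|f/r\|<\infty\}$.
The form of a self-adjoint operator $A$ is written $A[f,g]$, and $A[f]=A[f,f]$.
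All terminating decimals below are exact numbers.

\section{The linearized operator}\label{sec:2}
Let
$$
L=-\Delta_r+\frac{m^2}{r^2}+\frac{1-V}{\sigma},\qquad L_+=L-2V,\qquad
q=\frac{8m^2}{r^2}.
$$
Both $L$ and $L_+$ have form domain $\cV$. We also put
$$\Lambda=\phi+\sigma r\phi',\qquad \chi=\phi+r\phi'.$$
The following facts are the vortex versions of well-known properties of ground
states (cf.\ \cite{We}).

\begin{lemma}\label{lem:L}
We have $L\ge0$, $\ker L=\operatorname{span}\{\phi\}$, and $L_+[f]\ge0$ whenever
$(f,V\phi)=0$. Moreover,
\begin{equation}\label{eq:id}
\begin{gathered}
L_+\phi=-2V\phi,\qquad L_+(r\phi')=\frac2\sigma(V-1)\phi,\qquad
L_+\Lambda=-2\phi,\\
L(r^2\phi)=-4\chi,\qquad L[r^k\phi,r^l\phi]=kl\,(r^{k+l-2}\phi,\phi)
\quad(k,l\ge0).
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Since $L\phi=0$ and $\phi>0$, zero is the lowest eigenvalue of $L$ and is simple.
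By the compactness of the radial Sobolev embedding, the quotient
$$
\bigl(\|f'\|^2+m^2\|f/r\|^2+\sigma^{-1}\|f\|^2\bigr)\big/\|f\|_{L^{p+1}(rdr)}^2
$$
has a nonnegative minimizer in $\cV$. A multiple of it is a positive solution of
\eqref{eq:phi}, and hence equals $\phi$ by uniqueness. The second variation at
$\phi$ gives the assertion on $L_+$. The identities \eqref{eq:id} follow from
\eqref{eq:phi} by differentiation and integration by parts.
\end{proof}

After rescaling, the eigenvalue problem for $\mathfrak L$ on $\mathcal X_{2m}$
becomes
\begin{equation}\label{eq:ev}
\cH y=\mu\Sigma y,\qquad
\cH=\begin{pmatrix}L+q-V&-V\\-V&L-V\end{pmatrix},\quad
\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
where $y=(y_+,y_-)$ and the eigenvalue of $\mathfrak L$ is
$\lambda=-i\sigma\omega\mu$. Thus $\Re\lambda>0$ means $\Im\mu>0$. In terms of
$w_1=y_++y_-$ and $w_2=y_+-y_-$, the system reads
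\begin{equation}\label{eq:ev2}
L_+w_1+qy_+=\mu w_2,\qquad Lw_2+qy_+=\mu w_1 .
\end{equation}
Define a form $G$ on $\cV^3$ by
$$G[f_1,f_2,f_3]=L_+[f_1]+L[f_2]+2q[f_3].$$
Then $2\cH[y]=G[w_1,w_2,y_+]$. By Lemma \ref{lem:L}, $G$ is nonnegative on a
subspace of codimension one.

For real numbers $\mu,\alpha,\beta,\gamma,\delta$, let
$$g=(\gamma+\delta r^2)\phi,\qquad \xi_1=4\beta\chi-g,\qquad\xi_2=2\alpha\phi-g,$$
and define $\zeta=(\zeta_1,\zeta_2,\zeta_3)\in\cV^3$ and a number $F$ by
\begin{equation}\label{eq:zeta}
\zeta=\Bigl(\xi_1+\mu\alpha\Lambda,\ \ \xi_2+\mu\beta r^2\phi,\ \
\frac{\xi_1+\xi_2}2+\frac{\mu g}{q}\Bigr),\qquad F=\frac12G[\zeta].
\end{equation}

\begin{proposition}\label{prop:crit}
Suppose that for every $\mu\in\R$ there are real $\alpha,\beta,\gamma,\delta$
such that $F<0$. Then \eqref{eq:ev} has exactly one eigenvalue with $\Im\mu>0$,
and it is algebraically simple.
\end{proposition}
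\begin{proof}
We first show that $\cH[y]>0$ for every eigenvector $y$ with a real eigenvalue
$\mu$. Taking real and imaginary parts, we may assume that $y$ is real. Put
$f=(w_1,w_2,y_+)$ and choose $\zeta$ with $G[\zeta]<0$. By \eqref{eq:id},
\eqref{eq:ev2} and $2y_+=w_1+w_2$, the $G$-product of $f$ and $\zeta$ equals
\begin{align*}
&(L_+w_1+qy_+,\xi_1)+(Lw_2+qy_+,\xi_2)
+\mu(w_1,g-2\alpha\phi)+\mu(w_2,g-4\beta\chi)\\
&\qquad=\mu(w_2,\xi_1)+\mu(w_1,\xi_2)-\mu(w_1,\xi_2)-\mu(w_2,\xi_1)=0 .
\end{align*}
Since $G$ has no two-dimensional negative subspace, it is nonnegative on the
$G$-orthogonal complement of $\zeta$. Hence $G[f]\ge0$.

Suppose that $G[f]=0$. By the Schwarz inequality, $f$ is $G$-orthogonal to that
complement, and therefore to all of $\cV^3$. This gives $y_+=0$, $Lw_2=0$ and
$L_+w_1=0$. Then $w_1=-w_2$ is a multiple of $\phi$. Since $L_+\phi\ne0$, we
obtain $y=0$, a contradiction. Thus $\cH[y]>0$.

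In particular $\ker\cH=\{0\}$. The essential spectrum of $\cH$ is
$[1/\sigma,\infty)$, so $\cH$ is invertible. When $\mu=0$ we have
$\zeta_3=(\zeta_1+\zeta_2)/2$, so the hypothesis provides a negative direction
of $\cH$. Consequently $\cV^2$, equipped with $\cH[\cdot,\cdot]$, is a Pontryagin
space with one negative square. On this space $T=\cH^{-1}\Sigma$ is bounded,
injective and symmetric.

Pontryagin's theorem (\cite{Po}, \cite[Chapter IX]{Bo}) states that a bounded
symmetric operator on a Pontryagin space with $\kappa$ negative squares has a
$\kappa$-dimensional nonpositive invariant subspace. Hence \eqref{eq:ev} has an
eigenvector $y$ with $\cH[y]\le0$. By the first step, its eigenvalue is not real.
The complex conjugate is also an eigenvalue, because $\cH$ is real.

Finally, the form $\cH$ vanishes on the span of all root vectors of $T$ whose
eigenvalues lie in the open lower half-plane. Since $\cH$ is positive definite
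on a subspace of codimension one, this span has dimension at most one.
\end{proof}

\section{Moments of the profile}\label{sec:3}
For $k>-2m-2$, put $M_k=(r^k\phi,\phi)$ and $P_k=(r^kV\phi,\phi)$, and define
$n_k$ by
$$P_k=(1+\sigma)(M_k-\sigma n_k).$$
For $k\ge0$, let $K_k=(r^k\phi',\phi')$. Testing \eqref{eq:phi} with $r^k\phi$
and with $r^{k+1}\phi'$ gives
\begin{align*}
K_k+(m^2-\tfrac12k^2)M_{k-2}&=M_k-(1+\sigma)n_k,\\
kK_k&=km^2M_{k-2}+(k+2)n_k .
\end{align*}
Eliminating $K_k$, we obtain
\begin{equation}\label{eq:nk}
(2k+2+k\sigma)\,n_k=k\bigl\{M_k-(2m^2-\tfrac12k^2)M_{k-2}\bigr\}.
\end{equation}
We abbreviate
$$
X=m^2M_{-2},\quad M=M_2,\quad c=M-2m^2,\quad n=n_2,\quad \nu=\frac{M_4}{M}-M .
$$
Note that $(\chi,r^k\phi)=-kM_k/2$ and $(\phi',\phi/r)=0$. The cases $k=0$ and
$k=2$ of the identities above yield
\begin{equation}\label{eq:low}
P_0=1+\sigma,\quad K_0=1-X,\quad n=\frac{c+2}{3+\sigma},\quad
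E:=\|\chi\|^2=m^2-1+2n .
\end{equation}
The cases $k=4$ and $k=6$ yield
\begin{equation}\label{eq:high}
\begin{split}
\frac{P_4}{1+\sigma}&=M\Bigl\{M+\nu-\frac{2\sigma(\nu+c+8)}{5+2\sigma}\Bigr\},\\
\frac{P_6}{1+\sigma}&=\frac{7M_6+3\sigma(M-c-18)M_4}{7+3\sigma}.
\end{split}
\end{equation}

By \eqref{eq:id} and \eqref{eq:low},
\begin{equation}\label{eq:gram}
L_+[\phi]=-2(1+\sigma),\qquad L_+[\phi,r\phi']=2,\qquad L_+[r\phi']=0 .
\end{equation}
Also $L_+[r^k\phi,\phi]=-2P_k$ and
$L_+[r^k\phi,r\phi']=2(M_k-(1+\sigma)n_k)$. Hence, for $k=1,2$,
\begin{equation}\label{eq:proj}
r^k\phi=(M_k-(1+\sigma)n_k)\phi-(1+\sigma)n_k\,r\phi'+\rho_k,
\end{equation}
where $\rho_k$ is $L_+$-orthogonal to $\phi$ and $r\phi'$. In particular
$(\rho_k,V\phi)=0$, and Lemma \ref{lem:L} gives
\begin{equation}\label{eq:rho}
\begin{split}
0\le\tfrac12L_+[\rho_k]={}&\tfrac12k^2M_{2k-2}-P_{2k}\\
&+(1+\sigma)(M_k-(1+\sigma)n_k)(M_k+(1-\sigma)n_k).
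\end{split}
\end{equation}
Let $d=\frac12L_+[\rho_2]$. Inserting \eqref{eq:high} and $c+2=(3+\sigma)n$, we
find
\begin{equation}\label{eq:d}
\begin{split}
0\le d={}&\frac{M}{5+2\sigma}\bigl\{6\sigma(1+2\sigma)
-2\sigma(1+\sigma)(2+\sigma)n-5(1+\sigma)(\nu-2)\bigr\}\\
&-(1+\sigma)(1-\sigma^2)n^2 .
\end{split}
\end{equation}

Our first estimate says that the angular kinetic energy does not exceed the
radial one. The proof uses a generalized Pohozaev function, of the type familiar
from uniqueness proofs for radial solutions (see \cite{Ya,SW}).

\begin{lemma}\label{lem:X}
We have $X\le1/2$, $c\ge2$ and $q[\chi]\le2M$.
\end{lemma}
\begin{proof}
Let $t=\log r$, $z=-r\phi'/\phi$ and $a=2/(2+\sigma)$. Put
$$
Z=z^2-az-m^2+\frac{r^2}{\sigma}\Bigl(\frac{V}{1+\sigma}-1\Bigr),\qquad
h=az+2m^2-r^2 .
$$
By \eqref{eq:phi},
$$
z_t=z^2-m^2+\frac{r^2(V-1)}\sigma
=(1+\sigma)Z-\sigma z^2+(2-a)z+\sigma m^2+r^2 .
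$$
Using this and $V_t=-2\sigma zV$, we compute
$$
Z_t=(2z+a)Z+ah,\qquad h_t=(2-a)(Z+h)-a\sigma z^2-2m^2 .
$$
Thus $J=r^{-a}\phi^2Z$ satisfies $J_t=ar^{-a}\phi^2h$. Moreover, $Z\to am>0$ as
$t\to-\infty$, and $J\to0$ as $t\to\infty$.

Suppose that $(t_1,t_2)$ is a maximal interval on which $Z<0$. Then $t_1$ is
finite, $J(t_1)=0$ and $h(t_1)\le0$. On this interval $h_t<(2-a)h$, so $h<0$
there and $J$ is strictly decreasing. This is impossible, since $J\to0$ as
$t\to t_2$, whether or not $t_2$ is finite. Hence $Z\ge0$, and
$$0\le(r^{-2}Z\phi,\phi)=K_0-X=1-2X .$$

Next,
$$0\le\|2\phi'+r\phi-2m^2\phi/r\|^2=M-4m^2+4(m^2-1)X .$$
Together with $X\le1/2$, this gives $M\ge2m^2+2$. It also gives
$$q[\chi]=8m^2(M_{-2}+K_0)=8m^2-8(m^2-1)X\le2M.\qedhere$$
\end{proof}

In the rest of this section we assume $0<\sigma\le1$, that is, $1<p\le3$.

\begin{lemma}\label{lem:c}
We have
$$c\le4,\qquad \frac{3+\sigma}2\le\nu\le2+\frac{3\sigma}5 .$$
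If $\sigma\le3/5$, then $d\le\sigma M+1$.
\end{lemma}
\begin{proof}
Since $(\chi,(r^2-M)\phi)=-M$ and $\|(r^2-M)\phi\|^2=\nu M$, the Schwarz
inequality gives $\nu\ge M/E$. By \eqref{eq:low}, $M=2E-(1-\sigma)n$ and
$E\ge2n$. Therefore
$$\nu-2\ge-\frac{(1-\sigma)n}E\ge-\frac{1-\sigma}2 .$$
Substituting the first of these bounds into \eqref{eq:d} and using $M\le2E$, we
get
\begin{equation}\label{eq:d2}
0\le d\le\frac{2\sigma M}{5+2\sigma}\bigl\{3(1+2\sigma)-(1+\sigma)(2+\sigma)n\bigr\}
+(1-\sigma^2)n\bigl\{2-(1+\sigma)n\bigr\}.
\end{equation}
If $c>4$, then $n>6/(3+\sigma)$ and both braces are negative. Hence $c\le4$.

By Lemma \ref{lem:X}, $n\ge4/(3+\sigma)$. So the first brace in \eqref{eq:d2} is
at most $(1+10\sigma)/3$, and the first term is at most $\sigma M$ when
$\sigma\le3/5$. The second term is at most $1-\sigma$. This proves the bound on
$d$. Finally, \eqref{eq:d} and $n\ge4/(3+\sigma)$ imply
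$$
\nu-2\le\frac\sigma5\Bigl(4-\frac6{1+\sigma}+\frac8{3+\sigma}\Bigr)
\le\frac{3\sigma}5.\qedhere
$$
\end{proof}

The sixth moment will enter through the quantity
\begin{equation}\label{eq:Gamma}
\Gamma:=\|r(r^2-M-4)\phi\|^2=M_6-M\bigl\{M^2+2\nu(M+4)-16\bigr\}.
\end{equation}

\begin{lemma}\label{lem:Gamma}
We have $\Gamma\le M\{(2+\sigma)M+13+21\sigma\}$.
\end{lemma}
\begin{proof}
Put $\eta=1/(2+2\sigma)$, $\tau=\sigma n+\eta$, $\varrho=1+3\sigma/7$ and
$$
\varepsilon=\nu+\sigma n-2\eta-\frac{2\sigma(\nu+c+8)}{5+2\sigma}
=\frac{5\nu-12\sigma-\sigma n}{5+2\sigma}-\frac1{1+\sigma}.
$$
From $n\le6/(3+\sigma)$ we get $\sigma n\le3/2$ and $\tau\le7/4$. Since $M\ge4$,
it follows that $0<M/(M-\tau)\le16/9$. Moreover $|\varepsilon|\le1$, because
Lemma \ref{lem:c} gives
$$
\varepsilon\le\frac{10-9\sigma}{5+2\sigma}-1+\sigma\le1,\qquad
\varepsilon+1\ge\frac{6-9.5\sigma}{5+2\sigma}+\frac{\sigma}{1+\sigma}
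=\frac{(1-\sigma)(6+7.5\sigma)}{(5+2\sigma)(1+\sigma)}\ge0 .
$$

By \eqref{eq:id} and \eqref{eq:high},
\begin{align*}
-\eta L_+[r\phi]&=\eta(2P_2-1)=M-\tau>0,\\
-\eta L_+[r\phi,r^3\phi]&=\eta(2P_4-3M)=M(M-\tau+\varepsilon),\\
-\eta L_+[r^3\phi]&=\eta(2P_6-9M_4).
\end{align*}
Since $L_+$ is not negative definite on the span of $r\phi$ and $r^3\phi$, we have
$$(M-\tau)\,\eta(2P_6-9M_4)\le M^2(M-\tau+\varepsilon)^2 .$$
By \eqref{eq:high}, this means
\begin{align*}
\frac{M_6}M\le{}&\varrho\Bigl\{9\eta(M+\nu)+M(M-\tau+2\varepsilon)
+\frac{\varepsilon^2M}{M-\tau}\Bigr\}\\
&-\frac{3\sigma}7(M-c-18)(M+\nu).
\end{align*}
In view of \eqref{eq:Gamma}, we obtain $\Gamma/M\le g_1M+g_0$, where
\begin{align*}
g_1&=\varrho\Bigl\{4\eta+\sigma n-\frac{4\sigma(\nu+c+8)}{5+2\sigma}\Bigr\}
+\frac{3\sigma}7(\nu+c+18),\\
g_0&=\nu\Bigl\{9\eta\varrho+\frac{3\sigma}7(c+18)-8\Bigr\}+16
+\frac{\varrho\,\varepsilon^2M}{M-\tau}.
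\end{align*}
For $0<\sigma\le1$ we have $\eta\varrho\le\frac12-\frac\sigma7$,
$\varrho n\le\frac5{14}(c+2)$ and $\varrho/(5+2\sigma)\ge\frac15$. Using
Lemma \ref{lem:c}, we conclude that
\begin{align*}
g_1&\le2+\sigma\Bigl(\frac{51}{35}-\frac c{70}-\frac{13\nu}{35}\Bigr)\le2+\sigma,\\
g_0&\le-\frac72\cdot\frac{3+\sigma}2+\frac{13}5\cdot\frac{57\sigma}7+16
+\frac{16}9\varrho\le13+21\sigma.\qedhere
\end{align*}
\end{proof}

For charge one we need to improve the bound $M\le6$ given by Lemma \ref{lem:c}.

\begin{lemma}\label{lem:m1}
If $m=1$, then $4\le M\le4.8$.
\end{lemma}
\begin{proof}
The lower bound is contained in Lemma \ref{lem:X}. For $m=1$ we have
$M=(3+\sigma)n$, $E=2n$ and $P_2=3(1+\sigma)n$.

First let $\sigma\le2/5$. From \eqref{eq:d} and $\nu\ge(3+\sigma)/2$,
$$
M\Bigl\{2\sigma(1+\sigma)\frac{2+\sigma}{3+\sigma}
+(1-\sigma^2)\frac{(5+2\sigma)(1+\sigma)}{(3+\sigma)^2}\Bigr\}
\le2.5+6\sigma+9.5\sigma^2 .
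$$
The two fractions are at least $\frac23+\frac\sigma{12}$ and
$\frac59+\frac\sigma3$, respectively. If $M\ge4.8$, the left side therefore
exceeds the right side by at least
$$\tfrac16+2\sigma-\tfrac{149}{30}\sigma^2-\tfrac45\sigma^3 .$$
This concave function is positive at $\sigma=0$ and at $\sigma=2/5$, which is a
contradiction.

Now let $2/5\le\sigma\le1$, and put $\eta=1/(2+2\sigma)$. By \eqref{eq:nk},
$n_1=(M_1-\frac32M_{-1})/(4+\sigma)$. So \eqref{eq:rho} with $k=1$ becomes
$$
Q:=(4+\sigma)^2(3n-\eta)\le15M_1^2+(3+12\sigma)M_1M_{-1}
-\tfrac94(1-\sigma^2)M_{-1}^2 .
$$
Let $b=(1+4\sigma)/10$ and $S_\pm=M_1\pm bM_{-1}$. Since $7\sigma-\sigma^2\ge1$,
we have $b^2+0.15(1-\sigma^2)\ge b^2/\sigma$, and hence
$$\frac Q{15}\le S_+^2-\frac{(S_+-S_-)^2}{4\sigma}.$$
Bessel's inequality for $(r+b/r)\phi$ and the orthogonal pair $\phi,\chi$,
together with $X\le1/2$, gives
$$S_+^2+\frac{S_-^2}{8n}\le M+2b+\frac{b^2}2 .$$
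We add the last two inequalities and use
$$
\frac{S_-^2}{8n}+\frac{(S_+-S_-)^2}{4\sigma}\ge\frac{S_+^2}{8n+4\sigma}
\ge\frac{Q}{15(8n+4\sigma)} .
$$
With $\psi=(3n-\eta)/(8n+4\sigma)$, the result is
\begin{equation}\label{eq:m1}
(4+\sigma)^2(3n-\eta+\psi)-15(3+\sigma)n-3-12\sigma-0.075(1+4\sigma)^2\le0 .
\end{equation}
The left side is increasing in $n$. At $n=4.8/(3+\sigma)$ it equals
$$
-6.575+1.3\sigma-1.2\sigma^2
+\Bigl(\frac{14.4}{3+\sigma}-\frac{4.5}{1+\sigma}\Bigr)+(4+\sigma)^2\psi .
$$
The term in parentheses is at least $1$, since $5.9\sigma-\sigma^2\ge2.1$.
Furthermore $(3+\sigma)\eta\le1.22$, so at this value of $n$
$$
(4+\sigma)^2\psi\ge\frac{13.18(4+\sigma)^2}{38.4+12\sigma+4\sigma^2}\ge5.6 .
$$
The last step is equivalent to $38.24\sigma-9.22\sigma^2\ge4.16$. Thus, for
$M\ge4.8$, the left side of \eqref{eq:m1} is at least
$0.025+1.3\sigma-1.2\sigma^2>0$. This is again a contradiction.
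\end{proof}

\section{Instability of vortex solitons}\label{sec:4}
We now verify the hypothesis of Proposition \ref{prop:crit} for $0<\sigma\le1$.
Let $e=\alpha-\gamma$. The components of $\zeta$ are
\begin{align*}
\zeta_1&=4\beta\chi-\gamma\phi-\delta r^2\phi+\mu\alpha\Lambda,\\
\zeta_2&=(2\alpha-\gamma)\phi+(\mu\beta-\delta)r^2\phi,\\
\zeta_3&=e\phi+2\beta\chi-\delta r^2\phi
+\frac{\mu r^2}{8m^2}(\gamma+\delta r^2)\phi .
\end{align*}
Since $L[r^2\phi]=4M$, we have
\begin{equation}\label{eq:F}
F=\tfrac12L_+[\zeta_1]+2M(\mu\beta-\delta)^2+q[\zeta_3].
\end{equation}
From \eqref{eq:id}, \eqref{eq:gram} and
$L_+[r^2\phi,\chi]=-2\sigma M-2(1-\sigma^2)n$, we find
\begin{equation}\label{eq:F1}
\begin{split}
\tfrac12L_+[\zeta_1]={}&-(1-\sigma)\mu^2\alpha^2+2\mu\alpha\gamma
-(1+\sigma)\gamma^2+8\sigma\beta\gamma+16(1-\sigma)\beta^2\\
&+\delta\bigl\{8\beta(\sigma M+(1-\sigma^2)n)-2\gamma P_2+2\mu\alpha M\bigr\}
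+\delta^2(2M-P_4).
\end{split}
\end{equation}
From $q[\phi]=q[\phi,\chi]=8X$ and $(\chi,r^k\phi)=-kM_k/2$, we find
\begin{equation}\label{eq:F3}
\begin{split}
q[\zeta_3]={}&8Xe(e+4\beta)+4\beta^2q[\chi]+8m^2\delta(\delta M-2e)\\
&+2\mu\bigl\{e\gamma+\delta M(e-2\beta-\gamma)-\delta^2M_4\bigr\}
+\frac{\mu^2}{8m^2}\bigl(\gamma^2M+2\gamma\delta M_4+\delta^2M_6\bigr).
\end{split}
\end{equation}
Three choices of the parameters will cover all cases.

\begin{lemma}\label{lem:A}
Let $\alpha=1-\mu/2$, $\gamma=1$ and $\beta=\delta=0$. Then $F<0$ if $\mu\le0.6$.
If $m\ge2$, then $F<0$ also when $\mu\ge2.4$, and for all real $\mu$ when
$\sigma>0.6$.
\end{lemma}
\begin{proof}
Put $W=\mu^2(1-\mu/2)^2$. By \eqref{eq:F}--\eqref{eq:F3} and $X\le1/2$,
$$
F\le2\mu-1-\Bigl(1-\frac M{8m^2}\Bigr)\mu^2-\bigl\{\sigma+(1-\sigma)W\bigr\}.
$$
The brace is at least $\min(1,W)$. By Lemmas \ref{lem:c} and \ref{lem:m1},
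$M/(8m^2)$ is at most $3/5$ for $m=1$ and at most $3/8$ for $m\ge2$. Clearly
$F<0$ for $\mu\le0.5$. For $0.5\le\mu\le0.6$ we have $2\mu-1-0.4\mu^2\le0.056$
and $W\ge9/64$, so again $F<0$.

Let $m\ge2$. The function $2\mu-1-\frac58\mu^2$ is at most $0.6$ on $\R$, which
settles the case $\sigma>0.6$. For $\mu\ge2.4$ it is at most $0.2$, whereas
$W\ge0.2304$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $m\ge2$, $\sigma\le0.6$ and $0.6\le\mu\le2.4$. Then $F<0$ for
$$\alpha=\gamma=\frac{8m^2}\mu-M-4,\qquad\beta=\frac12,\qquad\delta=1 .$$
\end{lemma}
\begin{proof}
Put $N=2m^2\ge8$ and $x=\mu-2$. Then $M=N+c$ and $\mu\alpha=4N-\mu(N+c+4)$. Let
$$
C_0=2+(1+\sigma)n,\qquad D=M-(\mu-1)\alpha=\frac{Nx^2}{\mu}+(c+4)\mu-4 .
$$
By \eqref{eq:proj},
$\zeta_1=(C_0-D)\phi+(C_0+\sigma\mu\alpha)r\phi'-\rho_2$. Hence \eqref{eq:gram}
gives
$$
\tfrac12L_+[\zeta_1]=C_0^2-D^2-\sigma(D-C_0)(D-C_0+2\mu\alpha)+d .
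$$
The right side is increasing in $C_0>0$, because $D+\mu\alpha=4N/\mu-4>0$. So we
may replace $C_0$ by its upper bound $C=3+c/2$. Next,
$\zeta_3=\chi+\mu r^2(r^2-M-4)\phi/(4N)$, and therefore
$$q[\zeta_3]=q[\chi]-2\mu M+\frac{\mu^2\Gamma}{4N}.$$
The middle term in \eqref{eq:F} is $Mx^2/2$. Put $B=D-C$. Lemmas \ref{lem:X},
\ref{lem:c} and \ref{lem:Gamma} now yield $F\le\Phi_0+\sigma\Phi_1$, where
\begin{align*}
\Phi_0&=C^2+1-D^2+Mx^2+\frac{\mu^2M}{4N}(2c+13),\\
\Phi_1&=-B(B+2\mu\alpha)+M+\frac{\mu^2M}{4N}(M+21).
\end{align*}
These are explicit functions of $\mu$, $N\ge8$ and $c\in[2,4]$, which we treat
as independent variables. Throughout this range,
\begin{equation}\label{eq:Dlow}
D\ge\frac{32}\mu+14\mu-36\ge2\sqrt{448}-36>6.3,\qquad
B+\mu\alpha=\frac{4N}\mu-4-C>0 .
\end{equation}

\emph{Reduction to $c=2$.} We have $\pd_cD=\mu$, $\pd_cB=\mu-\frac12$ and
$\pd_c(\mu\alpha)=-\mu$. Since $B\le D-4$, it follows that
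\begin{align*}
\pd_c\Phi_0&\le5-2\mu D+x^2+1.5\mu^2,\\
\pd_c\Phi_1&\le-(2\mu-1)(B+\mu\alpha)+2\mu B+1+1.5\mu^2
\le2\mu D-8\mu+1+1.5\mu^2 .
\end{align*}
By \eqref{eq:Dlow}, $\pd_c(\Phi_0+\sigma\Phi_1)$ is at most
$$5+x^2+1.5\mu^2-2(1-\sigma)(14\mu^2-36\mu+32)+\sigma(1-8\mu+1.5\mu^2).$$
This is affine in $\sigma$. It equals $-25.5\mu^2+68\mu-55$ at $\sigma=0$ and
$-7.8\mu^2+20\mu-16$ at $\sigma=0.6$, and both quadratics are negative on $\R$.
So it suffices to consider $c=2$.

\emph{Reduction to $N=8$.} For $c=2$ we have $B=D-4>2.3$ and $M/N\le5/4$. Thus
$\Phi_i\le\Psi_i$, where
\begin{align*}
\Psi_0&=17-D^2+\tfrac54Nx^2+\tfrac{85}{16}\mu^2,\\
\Psi_1&=-B(B+2\mu\alpha)+N+2+\tfrac5{16}\mu^2(N+23).
\end{align*}
Both are nonincreasing in $N$, since
\begin{align*}
\pd_N\Psi_0&=x^2\Bigl(\frac54-\frac{2D}\mu\Bigr)\le0,\\
\pd_N\Psi_1&=-\frac{2x^2}\mu(B+\mu\alpha)-2B(4-\mu)+1+\frac5{16}\mu^2
\le-7.36+2.8 .
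\end{align*}

\emph{The case $c=2$, $N=8$.} Here
$$
\Psi_0=17-D^2+10x^2+\tfrac{85}{16}\mu^2,\qquad
\Psi_1=-(D-4)(D+60-28\mu)+10+\tfrac{155}{16}\mu^2 .
$$
For fixed $\mu$, both expressions decrease in $D\ge6.3$.

For $0.6\le\mu\le1.8$, we use $D\ge6.3$ to get
$$
\Psi_0\le-22.69+10x^2+\tfrac{85}{16}\mu^2,\qquad
\Psi_1\le-142.49+64.4\mu+\tfrac{155}{16}\mu^2 .
$$
These bounds are convex in $\mu$. At $\mu=0.6$ they are less than $-1$ and $-100$,
respectively. At $\mu=1.8$ they are less than $-5$ and $5$. Hence
$\Psi_0+\sigma\Psi_1<0$.

For $1.8\le\mu\le2.4$, we use $D\ge6\mu-4\ge6.8$ to get
$$
\Psi_0\le41+8\mu-20.6875\mu^2<0,\qquad
\Psi_0+0.6\Psi_1\le64.325\mu^2-299.2\mu+315.8 .
$$
The last quadratic is convex, and is less than $-14$ at both endpoints. Hence
$\Psi_0+\sigma\Psi_1<0$ in this case as well.
\end{proof}

\begin{lemma}\label{lem:C}
Let $m=1$ and $\mu\ge0.6$. Then $F<0$ for
$$\alpha=\frac{7-5\mu}8,\qquad\beta=\frac18,\qquad\gamma=1,\qquad\delta=\frac1{4M}.$$
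\end{lemma}
\begin{proof}
Here $e=-(5\mu+1)/8\le-1/2$, so $e(e+4\beta)\ge0$ and we may replace $X$ by $1/2$
in \eqref{eq:F3}. We also drop the term $-(1-\sigma)\mu^2\alpha^2$ in
\eqref{eq:F1}. For $m=1$ we have $q[\chi]=8$, $n=M/(3+\sigma)$ and
$P_2=3(1+\sigma)n$. Collecting terms, we obtain
\begin{align*}
F\le{}&4e^2+e\Bigl(5\mu+2-\frac4M\Bigr)
+\mu^2\Bigl(\frac{5M}{32}+\frac{M+\nu}{16}+\frac{M_6}{128M^2}\Bigr)
+\mu\Bigl(\frac{13}8-\frac\nu{8M}\Bigr)\\
&-\frac{1+\sigma}4-\frac{5+3\sigma}{4(3+\sigma)}+\frac3{4M}-\frac{P_4}{16M^2}.
\end{align*}
The terms containing $e$ add up to
$$-\frac{25}{16}\mu^2+\Bigl(\frac5{2M}-\frac54\Bigr)\mu-\frac3{16}+\frac1{2M}.$$
We have $P_4\ge P_2^2/P_0\ge M^2$ and $(5+3\sigma)/(3+\sigma)\ge(5+\sigma)/3$.
Moreover, \eqref{eq:Gamma} and Lemma \ref{lem:Gamma} give
$$\frac{M_6}{M^2}\le M+2\nu+2+\sigma+\frac{8\nu-3+21\sigma}{M}.$$
After these substitutions, the coefficient of $\nu$ is
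$\mu^2(10+8/M)/128-\mu/(8M)$, which is positive for $\mu\ge0.6$ and $M\ge4$.
So we may replace $\nu$ by $2+0.6\sigma$. Thus $F\le A_2\mu^2+A_1\mu+A_0$, where
\begin{gather*}
A_2=\frac1{128}\Bigl(29M-178+7\sigma+\frac{13+25.8\sigma}M\Bigr),\\
A_1=\frac38+\frac{18-0.6\sigma}{8M},\qquad
A_0=-\frac{11}{12}-\frac\sigma3+\frac5{4M}.
\end{gather*}
For fixed $\mu>0$, this bound is affine in $\sigma$ and convex in $M$. By
Lemma \ref{lem:m1}, it is enough to check the four corners of the rectangle
$[0,1]\times[4,4.8]$. There the coefficients have the following upper bounds:
$$
\begin{array}{c|ccc}
(\sigma,M)&A_2&A_1&A_0\\ \hline
(0,4)&-0.45&0.94&-0.60\\
(0,4.8)&-0.28&0.845&-0.65\\
(1,4)&-0.35&0.92&-0.93\\
(1,4.8)&-0.18&0.83&-0.98
\end{array}
$$
The four corresponding quadratics have negative discriminant, because
$$0.94^2<1.08,\qquad0.845^2<0.728,\qquad0.92^2<1.302,\qquad0.83^2<0.7056 .$$
Hence $F<0$.
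\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $1<p\le3$. For $m=1$, Lemmas \ref{lem:A} and \ref{lem:C} provide parameters
with $F<0$ for every real $\mu$. For $m\ge2$, Lemmas \ref{lem:A} and \ref{lem:B}
do the same. Since $\Re\lambda=\sigma\omega\Im\mu$,
Proposition \ref{prop:crit} gives the assertion on $\mathcal X_{2m}$.

The case $p>3$ is due to Mizumachi \cite{Mi1}. For completeness we recall the
standard argument. On $\mathcal X_0$ the eigenvalue problem is \eqref{eq:ev2}
with $q$ replaced by $0$. Let $\Pi$ be the orthogonal projection onto
$\phi^\perp$. On this subspace $L^{-1}$ is bounded and positive. For $s\ge0$,
consider the operator $\Pi L_+\Pi+sL^{-1}$ on $\phi^\perp$. Its essential
spectrum lies in $[1/\sigma,\infty)$, and the bottom of its spectrum is
continuous in $s$.

The function $f=\Lambda-(1-\sigma)\phi$ is orthogonal to $\phi$, and
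$L_+[f]=2\sigma^2(1-\sigma)<0$. So the bottom of the spectrum is negative at
$s=0$. It is positive for large $s$, since $L+sL^{-1}\ge2\sqrt s$ and $V$ is
bounded. Hence there are $s>0$, $k\in\R$ and a nonzero $w_1\in\phi^\perp$ such that
$L_+w_1+sL^{-1}w_1=k\phi$. Then $\mu=i\sqrt s$ and
$w_2=\mu L^{-1}w_1+k\phi/\mu$ solve the eigenvalue problem. Thus $\mathfrak L$
has the eigenvalue $\sigma\omega\sqrt s>0$.
\end{proof}

\end{document}
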